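\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[A short proof for cylinders with irregular ends]
{A short existence proof for constant mean curvature cylinders with irregular ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Cstar}{\bbC^\times}
\newcommand{\SL}{\mathrm{SL}_2\bbC}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\su}{\mathrm{su}_2}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cmc}{\textsc{cmc}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Order}{O}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kilian and Schmitt on constant mean
curvature cylinders with umbilics, in which the monodromy of Hill's equation
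is unitarized by taking the fourth root of a positive function.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we simplify the existence proof for the constant mean curvature
(\cmc) cylinders of Kilian and Schmitt~\cite{KS}. Like the earlier cylinders
with umbilics in~\cite{KMS,DH}, these come from the generalized Weierstrass
representation~\cite{DPW}. The input is a holomorphic function $f$ on $\Cstar$,
subject to two reality conditions and one inequality. Every small positive
multiple of $f$ yields a cylinder whose umbilics are the zeros of $f$ and which
has two perpendicular planes of symmetry~\cite[Theorems~5.1 and~6.1]{KS}.
We prove this under the same hypotheses.

The difficulty is to conjugate a monodromy, which depends on a parameter
$\lambda\in\bbS^1$, into $\SU$. In~\cite{KS} a trace estimate shows that this
can be done for each $\lambda$ separately. A factorization lemma
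from~\cite{SKKR} for functions with zeros on $\bbS^1$ then produces a
unitarizer which is holomorphic in the unit disk, but possibly singular on its
boundary. The possible singularities call for loops on smaller circles, two
extension lemmas from~\cite{SKKR}, and a fourth order expansion to recover the
closing conditions.

Two observations remove all of these steps. First, the monodromy is governed by
one small real variable $t$, and the inequality on $f$ says exactly that its two
off-diagonal entries have simple zeros at $t=0$ with positive ratio. The zeros
cancel, so no singularity arises. Second, the unitarizer need not extend to the
disk, since any smooth loop is an admissible initial condition. We can therefore
use the positive fourth root of the ratio. Because this unitarizer is smooth,
the closing conditions are immediate. Because it is real, the symmetry planes
are coordinate planes. Apart from the representation itself, we use only
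existence, uniqueness and analytic dependence on parameters for linear
differential equations.

Several ideas are borrowed. The variable $t$, the choice of a diagonal
unitarizer and the transfer of symmetries through the Iwasawa decomposition are
all in~\cite{KS}, where the rescaling technique is credited to~\cite{KKRS,DH}.
The first order term of the monodromy is also computed in~\cite{KS}; we rederive
it without gauging. Dividing by the small parameter to remove the degeneracy of
a monodromy is a device of Traizet~\cite[Section~6.2]{T}, who combines it with
the implicit function theorem to construct $n$-noids. The special form of the
monodromy of an even Hill equation is classical~\cite{MW}.

\section{The generalized Weierstrass representation}
\label{sec:dpw}

We recall the representation~\cite{DPW} on $\Cstar$, with universal cover
$w\mapsto z=e^w$; see~\cite{SKKR} and~\cite[Section~2]{T} for the form used
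here. A \emph{loop} is a smooth map $\bbS^1\to\SL$. It is \emph{unitary} if its
values lie in $\SU$. It is \emph{positive} if it extends holomorphically to the
unit disk and its value at $0$ is upper triangular with positive diagonal. We
write $\lambda=e^{i\theta}$, and a prime stands for $\partial/\partial\theta$.

\smallskip
1. A \emph{potential} is a trace-free $2\times2$ matrix $\xi$ of holomorphic
$1$-forms on $\Cstar$. It depends holomorphically on $\lambda\in\bbC$, except
that its upper right entry has a simple pole at $\lambda=0$ with nowhere
vanishing residue. Solve $\dd\Phi=\Phi\xi$ on the $w$-plane, with an arbitrary
loop as the value at $w=0$.

\smallskip
2. Every loop is in exactly one way a product $FB$ of a unitary loop $F$ and a
positive loop $B$ (Iwasawa decomposition). Factor $\Phi=FB$ at each $w$.

\smallskip
3. The map $\psi=F'F^{-1}|_{\lambda=1}$ is a conformal \cmc\ immersion of the
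$w$-plane into $\su\cong\bbR^3$. Its Hopf differential, whose zeros are the
umbilics, is a nonzero constant multiple of the coefficient of $\lambda^{-1}$
in $\det\xi$.

\smallskip
The \emph{monodromy} of $\Phi$ is the loop $M$ with $\Phi(w+2\pi i)=M\Phi(w)$.
If $M$ is unitary, then $F(w+2\pi i)=MF(w)$ by uniqueness in step~2, so
$\psi(w+2\pi i)=(M\psi(w)M^{-1}+M'M^{-1})|_{\lambda=1}$. Hence $\psi$ descends
to $\Cstar$ provided that
\begin{equation}
\label{eq:closing}
  M \text{ is unitary},\qquad M|_{\lambda=1}=\pm I,\qquad M'|_{\lambda=1}=0 .
\end{equation}

\section{The cylinder potential}

Let $f(z)=\sum_{k\in\mathbb{Z}}a_kz^k$ be holomorphic on $\Cstar$, with
\begin{equation}
\label{eq:f}
  f(z)=\ol{f(\bar z)}=\ol{f(1/\bar z)} .
\end{equation}
Equivalently, $a_k=a_{-k}\in\bbR$ for all $k$. Put
$\kappa=a_0^2-a_{-1}a_1=a_0^2-a_1^2$. For $c>0$ the potential of Kilian and
Schmitt is
\begin{equation}
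\label{eq:potential}
  \xi_c=\begin{pmatrix}0&\lambda^{-1}\\
  \tfrac14\lambda+(1-\lambda)^2cf(z)&0\end{pmatrix}\frac{\dd z}{z} .
\end{equation}
With $D=\diag(1,\lambda)$ it takes the form $\xi_c=DA_tD^{-1}\dd w$, where
\begin{equation}
\label{eq:t}
  A_t(w)=\begin{pmatrix}0&1\\ \tfrac14+tf(e^w)&0\end{pmatrix},
  \qquad
  t=c\,\frac{(1-\lambda)^2}{\lambda}=-4c\sin^2\tfrac{\theta}{2} .
\end{equation}

Until Section~\ref{sec:cylinder} we treat $t$ as an independent real variable.
Let $X_t(w)\in\SL$ solve Hill's equation in the form
\begin{equation}
\label{eq:hill}
  \partial_wX_t=X_tA_t,\qquad X_t(0)=I .
\end{equation}
The solution is entire in $w$ and analytic in $t$. Set $P_t=X_t(2\pi i)$. As
$A_t$ has period $2\pi i$, we have $X_t(w+2\pi i)=P_tX_t(w)$, and in particular
$X_t(-2\pi i)=P_t^{-1}$.

Let $h=\diag(i,-i)$; conjugation by $h$ negates the off-diagonal entries of a
matrix. By~\eqref{eq:f} we have $\ol{A_t(\bar w)}=A_t(w)=-h^{-1}A_t(-w)h$. Thus
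$\ol{X_t(\bar w)}$ and $h^{-1}X_t(-w)h$ also solve~\eqref{eq:hill}, and so
\begin{equation}
\label{eq:X-sym}
  X_t(\bar w)=\ol{X_t(w)},\qquad X_t(-w)=hX_t(w)h^{-1} .
\end{equation}
At $w=2\pi i$ this reads
\begin{equation}
\label{eq:P-sym}
  P_t^{-1}=\ol{P_t}=hP_th^{-1} .
\end{equation}

\section{The diagonal unitarizer}

Given~\eqref{eq:P-sym}, a sign condition on the first order term is enough to
unitarize.

\begin{proposition}
\label{prop:unitarizer}
Let $t\mapsto P_t\in\SL$ be real analytic and satisfy~\eqref{eq:P-sym}. Suppose
that $P_t=-I-tK+\Order(t^2)$ with $K_{12}K_{21}<0$. Then on some interval
$|t|<\epsilon$ there is a real analytic function $v>0$ such that
$V_t=\diag(v(t),1/v(t))$ satisfies $V_tP_tV_t^{-1}\in\SU$.
\end{proposition}

\begin{proof}
Since $P_t^{-1}=hP_th^{-1}$, the diagonal entries of $P_t$ are equal. Since
$\ol{P_t}=hP_th^{-1}$, they are real and the off-diagonal entries are imaginary.
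The latter vanish at $t=0$, so
\[
  P_t=-\begin{pmatrix}\alpha&it\beta\\ it\gamma&\alpha\end{pmatrix}
\]
with real-valued analytic functions $\alpha,\beta,\gamma$ of $t$. Here
$\beta(0)\gamma(0)=-K_{12}K_{21}>0$. Choose $\epsilon>0$ with $\beta\gamma>0$
for $|t|<\epsilon$, and put
\begin{equation}
\label{eq:v}
  v=(\gamma/\beta)^{1/4}>0 .
\end{equation}
Then $tv^2\beta$ and $tv^{-2}\gamma$ are the same real number $\delta$, and
\[
  V_tP_tV_t^{-1}=-\begin{pmatrix}\alpha&i\delta\\ i\delta&\alpha\end{pmatrix} .
\]
This matrix lies in $\SU$ because $\alpha^2+\delta^2=\det P_t=1$.
\end{proof}

\section{Monodromy series}

For Hill's equation~\eqref{eq:hill} the sign condition is $\kappa>0$.

\begin{proposition}
\label{prop:series}
The matrix $P_t=X_t(2\pi i)$ has the expansion $P_t=-I-tK+\Order(t^2)$, where
\[
  K=\pi i\begin{pmatrix}0&4(a_0-a_1)\\ a_0+a_1&0\end{pmatrix} .
\]
In particular $K_{12}K_{21}=-4\pi^2\kappa$.
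\end{proposition}

\begin{proof}
At $t=0$ the solution of~\eqref{eq:hill} is
\[
  X_0(w)=\begin{pmatrix}\cosh\frac w2&2\sinh\frac w2\\[2pt]
  \frac12\sinh\frac w2&\cosh\frac w2\end{pmatrix},
\]
so $P_0=-I$. Integrate $\partial_w(X_tX_0^{-1})=X_t(A_t-A_0)X_0^{-1}$ along the
segment from $0$ to $2\pi i$, on which $X_t=X_0+\Order(t)$ uniformly. This gives
$-P_t-I=tK+\Order(t^2)$ with
\begin{align*}
  K&=\int_0^{2\pi i}f(e^w)\,X_0\begin{pmatrix}0&0\\1&0\end{pmatrix}X_0^{-1}\,\dd w\\
   &=\int_0^{2\pi i}f(e^w)\begin{pmatrix}\sinh w&2(1-\cosh w)\\
     \frac12(1+\cosh w)&-\sinh w\end{pmatrix}\dd w .
\end{align*}
Since $a_{-1}=a_1$, the integrals of $f(e^w)$ against $1$, $\cosh w$ and
$\sinh w$ are $2\pi ia_0$, $2\pi ia_1$ and $0$.
\end{proof}

\section{Cylinder construction}
\label{sec:cylinder}

\begin{theorem}[Kilian and Schmitt]
\label{thm:main}
Let $f:\Cstar\to\bbC$ be holomorphic, and suppose that~\eqref{eq:f} holds and
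$\kappa>0$. Then for every sufficiently small $c>0$ there is a solution of
$\dd\Phi=\Phi\xi_c$ whose \cmc\ immersion $\psi$ descends to $\Cstar$. The
umbilics of this cylinder are the zeros of $f$, and it has two perpendicular
planes of symmetry.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:unitarizer} and~\ref{prop:series} provide $\epsilon$ and
$V_t$. Let $0<c<\epsilon/4$, and from now on let $t=-4c\sin^2(\theta/2)$ as
in~\eqref{eq:t}. Then $|t|<\epsilon$ on all of $\bbS^1$, so
\begin{equation}
\label{eq:Phi}
  \Phi(w,\lambda)=D\,V_t\,X_t(w)\,D^{-1}
\end{equation}
is a smooth loop for each $w$. It solves $\dd\Phi=\Phi\xi_c$, and its monodromy
is
\[
  M=D\,V_tP_tV_t^{-1}D^{-1} .
\]
This is unitary because $D$ and $V_tP_tV_t^{-1}$ are unitary matrices. Moreover
$M=-I+\Order(\theta^2)$, because $P_t=-I+\Order(t)$ and $t=\Order(\theta^2)$.
So~\eqref{eq:closing} holds and $\psi$ descends to $\Cstar$.

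The coefficient of $\lambda^{-1}$ in $\det\xi_c$ is $-cf(z)\,\dd z^2/z^2$, so
the umbilics are exactly the zeros of $f$. The two planes are found in
Theorem~\ref{thm:symmetry} below.
\end{proof}

Although the proof does not depend on it, we note that these are the same
cylinders as in~\cite{KS}. The initial condition there is a unitarizer
$W=\diag(u,1/u)$ of $DP_tD^{-1}$, with $u^2$ meromorphic near the closed unit
disk and free of zeros and poles in the open disk. The off-diagonal entries of a
matrix in $\SU$ have equal modulus, which forces $|u|=v$ on $\bbS^1$ off a
finite set. Hence $u^2$ has no zeros or poles on $\bbS^1$ either, and
$WV_t^{-1}$ is a unitary loop. Multiplying $\Phi$ on the left by a unitary loop
changes $\psi$ only by a rigid motion.

\section{Symmetry}

We use the Euclidean coordinates on $\su$ given by
\[
  (x_1,x_2,x_3)\longleftrightarrow
  x=\begin{pmatrix}ix_3&x_1+ix_2\\ -x_1+ix_2&-ix_3\end{pmatrix} .
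\]

\begin{theorem}
\label{thm:symmetry}
On the cylinder defined by~\eqref{eq:Phi}, the maps $z\mapsto\bar z$ and
$z\mapsto1/\bar z$ induce the reflections in the perpendicular planes $x_1=0$
and $x_2=0$, respectively.
\end{theorem}

\begin{proof}
The matrix $V_t$ is real, $t$ is unchanged by $\lambda\mapsto\bar\lambda$, and
$h$ commutes with $D$ and $V_t$. So~\eqref{eq:X-sym} gives
\[
  \Phi(\bar w,\lambda)=\ol{\Phi(w,\bar\lambda)},\qquad
  \Phi(-w,\lambda)=h\,\Phi(w,\lambda)\,h^{-1} .
\]
The automorphisms $g(\lambda)\mapsto\ol{g(\bar\lambda)}$ and
$g\mapsto hgh^{-1}$ of the loop group preserve both the unitary and the positive
loops. By uniqueness of the Iwasawa decomposition, $F$ satisfies the same two
identities as $\Phi$. Differentiating them at $\theta=0$, where
$\bar\lambda=e^{-i\theta}$ contributes a sign, we obtain
\[
  \psi(\bar w)=-\ol{\psi(w)},\qquad \psi(-w)=h\,\psi(w)\,h^{-1} .
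\]
In coordinates, $-\bar x=(-x_1,x_2,x_3)$ and $hxh^{-1}=(-x_1,-x_2,x_3)$. Hence
$w\mapsto\bar w$ induces the reflection in $x_1=0$, and the composite
$w\mapsto-\bar w$ induces the reflection in $x_2=0$. These two maps cover
$z\mapsto\bar z$ and $z\mapsto1/\bar z$.
\end{proof}

\end{document}
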